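# Short equations in Burnside groups and Zariski topologies of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nontrivial one-variable equation of length at most $\ell$ over a free Burnside group of prime exponent $p\ge p_0(\ell)$ has finitely many solutions. Hence the $\ell$-th Zariski topology of an infinite non-abelian group can be cofinite. We also solve a problem of Banakh and Protasov: the second Zariski topology of any infinite group $G$ has pseudocharacter at least $\log|G|$.

*Key words:* equations in groups, Burnside groups, Zariski topology, pseudocharacter.

*MSC:* 20F50, 20F70, 20F67, 22A05, 54A25.

## 1. Introduction

**Main theorem.** *Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, and let $\ell\ge1$. There is a number $n_0$ with the following property. If $n\ge n_0$ is odd and has no prime divisors $\le\ell$, then every nontrivial equation of length at most $\ell$ over $\Gamma/\Gamma^n$ has only finitely many solutions in $\Gamma/\Gamma^n$.*

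Here an *equation* over a group $G$ is an expression $w(x)=1$ with $w\in G*\langle x\rangle$. It is *nontrivial* if $w\ne1$, and its *length* is the number of letters $x^{\pm1}$ in $w$. For a free group $\Gamma$ of rank $m$, the quotient $\Gamma/\Gamma^n$ is the free Burnside group $B(m,n)$.

**Remark.** The bound $n_0$ does not depend on the coefficients. The condition on prime divisors is necessary. Indeed, for large odd $n$, the group $\Gamma/\Gamma^n$ is infinite and the centralizers of its nonidentity elements are cyclic of order $n$ [O91]. So $x^q=1$ has infinitely many solutions for every prime $q$ dividing $n$.

Following Banakh and Protasov [BP10], let $\mathfrak Z_\ell$ be the *$\ell$-th Zariski topology* on a group. This is the weakest topology in which the solution sets of all equations of length at most $\ell$ are closed. Allowing all lengths gives the usual Zariski topology.

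**Corollary.** *For each $\ell\ge1$ and all sufficiently large primes $p$, the topology $\mathfrak Z_\ell$ on $B(2,p)$ is cofinite. Moreover, for each $\ell$ there is an infinite finitely generated group on which $\mathfrak Z_\ell$ is cofinite and whose only Hausdorff group topology is discrete.*

In a free group, the solutions of a nontrivial equation form a finite union of points and cosets of cyclic subgroups (see [CR00]). Equations in $\Gamma/\Gamma^n$, with $n$ large in terms of the equations, were studied by Coulon and Sela [CS21]. They lift solutions to $\Gamma$ in the absence of so-called root splittings, and they identify root extraction as a major obstacle in the general case. We use their approximations of $\Gamma/\Gamma^n$. The new point is that, for one variable, this obstacle always produces a shorter equation.

Bonatto, Dikranjan and Toller [BDT21] conjectured that an infinite group with cofinite Zariski topology is abelian. The restrictions they obtained on a counterexample all come from the equations $x^k=a$ and $xax^{-1}=b$. The corollary shows that the analogous conjecture is false for each of the topologies $\mathfrak Z_\ell$. We do not settle the conjecture itself, because our exponent depends on $\ell$.

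In the opposite direction, one may ask how close $\mathfrak Z_\ell$ can be to the discrete topology. The *pseudocharacter* $\psi(G,\mathfrak Z_\ell)$ is the least number of open sets with intersection $\{1\}$. Banakh and Protasov proved that $\psi(G,\mathfrak Z_2)\ge\aleph_0$ for every infinite group $G$, and found a group of cardinality $2^{\aleph_0}$ for which equality holds. They asked [BP10, Problem 2] whether always
$$\psi(G,\mathfrak Z_2)\ge\log|G|,\qquad\text{where }\log\lambda=\min\{\kappa\mid \lambda\le2^\kappa\}.$$
The answer is positive.

**Theorem 1.** *Let $\kappa$ be an infinite cardinal. If $G\setminus\{1\}$ is the union of the solution sets of at most $\kappa$ equations of length at most $2$ over a group $G$, then $|G|\le2^\kappa$. Consequently, $\psi(G,\mathfrak Z_2)\ge\log|G|$ for every infinite group $G$.*

**Remark.** The bound is attained for every $\kappa$. In the symmetric group on $\kappa$ points, each nonidentity element satisfies one of the $\kappa$ equations $xax^{-1}=b$, where $a$ and $b$ are distinct transpositions.

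## 2. The Delzant–Gromov approach to periodic quotients

Call a set $U$ of isometries of a metric space *$K$-thin* if, for each $r\ge0$, the points moved at most $r$ by every element of $U$ form a set of diameter at most $K(r+1)$. An element $g$ is $K$-thin if $\{g\}$ is.

The group $\Gamma/\Gamma^n$ is a direct limit of groups acting on hyperbolic spaces with uniform constants [DG08], [C14], [CS21]. The next lemma collects the known properties of this construction that we use.

**Lemma 1.** *Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group. There are $\delta,K>0$ such that the following holds for each $R>0$ and all sufficiently large odd $n$. The group $\Gamma/\Gamma^n$ is the direct limit of a chain of epimorphisms*
$$\Gamma=\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots,$$
*where $\Gamma_j$ acts isometrically on a $\delta$-hyperbolic length space $X_j$ with a base point $o_j$. Writing $|g|_j$ for the distance from $o_j$ to $go_j$, we have:*

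1. *for each $r$, only finitely many $g\in\Gamma_j$ satisfy $|g|_j\le r$;*
2. *each pair of non-commuting elements of $\Gamma_j$ is $K$-thin;*
3. *if $g\in\Gamma_j\setminus\{1\}$ has finite order and $|g^t|_j\le\delta$ for all $t$, then $g$ is $K$-thin;*
4. *$\Gamma_j$ acts isometrically on another pointed metric space $\dot X_j$, and the displacement $\|g\|_j$ of its base point satisfies:*
   - *$\|g\|_j\le\frac12|g|_j$;*
   - *$|h|_{j+1}$ is the infimum of $\|g\|_j$ over the preimages $g\in\Gamma_j$ of $h\in\Gamma_{j+1}$;*
   - *$\|g\|_j>R$ for each nonidentity $g$ in the kernel of $\Gamma_j\to\Gamma_{j+1}$.*

**Proof.** This is the approximating sequence of [C14, Section 7], in the form given in [CS21, Section 3]. The space $\dot X_j$ is obtained by rescaling $X_j$ by a small factor and attaching cones of radius $\rho$ along the axes of short loxodromic elements. The space $X_{j+1}$ is the quotient of $\dot X_j$ by the kernel of $\Gamma_j\to\Gamma_{j+1}$. The radius $\rho$ tends to infinity with $n$, whereas the constants of hyperbolicity and thinness depend neither on $n$ nor on $j$. We take $o_{j+1}$ to be the image of $o_j$, so it is at distance at least $\rho$ from every apex.

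Property 1 is the properness of the action. Property 2 is the Margulis-type estimate maintained in the induction; recall that the elementary subgroups of $\Gamma_j$ are cyclic. The first two parts of property 4 hold by construction. The third is the conclusion of the small cancellation theorem that nonidentity elements of the kernel move points outside the cones by at least a fixed fraction of $\rho$.

For property 3, note that a nontrivial subgroup fixing an apex contains a rotation by between one third and two thirds of the full turn. Such a rotation moves $o_j$ by more than $\delta$. So $g$ fixes no apex, and it is not loxodromic. Such elements are called *elusive* in [CS21], and they are thin by property (H3) of [CS21, Section 3.1]. ∎

## 3. Shortening an equation

A word $s_0x^{\eta_1}s_1\cdots x^{\eta_m}s_m$, where $\eta_i=\pm1$, is *reduced* if $s_i\ne1$ whenever $0<i<m$ and $\eta_i=-\eta_{i+1}$. A word
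$$w(x)=x^{\varepsilon_1}c_1x^{\varepsilon_2}c_2\cdots x^{\varepsilon_k}c_k\qquad(\varepsilon_i=\pm1)\tag{1}$$
is *cyclically reduced* if $c_i\ne1$ whenever $\varepsilon_i=-\varepsilon_{i+1}$, with subscripts modulo $k$. Let $S(w)$ be the finite set of products of at most three elements $c_i^{\pm1}$, including the empty product.

We say that a solution $g$ of $w(x)=1$ is *reducible* if
$$u\big((gc)^d\big)=1$$
for some $c\in S(w)$, some $d\in\{1,\dots,k\}$, and some reduced word $u$ with coefficients in $S(w)$ whose length is positive and smaller than $k$.

**Lemma 2.** *Let a group $L$ act isometrically on an $\mathbb R$-tree so that the pointwise stabilizers of nondegenerate arcs are abelian. Let (1) be a cyclically reduced word over $L$ with $k\ge2$, and let $o$ be a point such that every nonidentity element of $S(w)$ fixes $o$ and no other point. Then every solution $g$ with $go\ne o$ is reducible.*

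**Proof.** If $ho\neq o$, let $[h]$ denote the direction at $o$ of the segment $[o,ho]$. An element fixing $o$ and a direction at $o$ fixes an arc in this direction. Hence nonidentity elements of $S=S(w)$ fix no direction at $o$. We repeatedly use the following observation.

$(*)$ *Suppose that $h_1v_1\cdots h_rv_r=1$, where $r\ge1$, each $v_i$ fixes $o$, and no $h_i$ fixes $o$. Then $v_i[h_{i+1}]=[h_i^{-1}]$ for at least two subscripts $i$ modulo $r$.*

Indeed, otherwise we can permute cyclically so that this equality fails for all $i<r$. Then the broken line through $o,\ h_1o,\ h_1v_1h_2o,\dots$ never backtracks. It is therefore a geodesic and cannot return to $o$.

Apply $(*)$ to $w(g)=1$. We obtain a subscript $i$ with $c_i[g^{\varepsilon_{i+1}}]=[g^{-\varepsilon_i}]$. The signs $\varepsilon_i$ and $\varepsilon_{i+1}$ are equal, since otherwise $c_i\ne1$ would fix a direction. Thus $c[g]=[g^{-1}]$ for one of the elements $c=c_i^{\pm1}$. For $z=gc$, we obtain
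$$[z]=[z^{-1}]=:\alpha .$$

We claim that
$$[z^a]=\alpha\quad\text{whenever } z^ao\ne o.\tag{2}$$
If $z$ is hyperbolic, then $o$ is not on its axis, because $[z]=[z^{-1}]$. All segments $[o,z^ao]$ with $a\ne0$ then begin with the segment joining $o$ to the axis. If $z$ fixes a point $q$, then the fixed point of $z^a$ nearest to $o$ lies on $[o,q]$ and is the midpoint of $[o,z^ao]$. This proves (2).

Substitute $xc^{-1}$ for $x$ in the cyclic word $w$. Each coefficient $c_i$ becomes one of $c_i$, $c^{-1}c_i$, $c_ic$, $c^{-1}c_ic$. A coefficient between letters of opposite signs is replaced by a conjugate. So $z$ satisfies a cyclically reduced equation of length $k$ with coefficients in $S$.

If all these coefficients are trivial, then $z^k=1$, and we take $d=k$ and $u=x$. Otherwise, after a cyclic permutation,
$$z^{a_1}s_1\cdots z^{a_t}s_t=1,\qquad a_i\ne0,\quad \sum|a_i|=k,\quad s_i\in S\setminus\{1\}.\tag{3}$$
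No $s_i$ fixes $\alpha$, so $(*)$ and (2) imply that some $z^{a_i}$ fixes $o$. Let $d$ be the least positive integer with $z^do=o$. Then $2\le d\le k$, and $z^ao=o$ if and only if $d$ divides $a$. The element $z$ has a fixed point $q\ne o$. So $y=z^d$ fixes the arc $[o,q]$, whose direction at $o$ is $\alpha$.

If $d$ divides every $a_i$, then $y$ satisfies the reduced equation $x^{a_1/d}s_1\cdots x^{a_t/d}s_t=1$ of length $k/d<k$, as required.

In the remaining case, write a cyclic permutation of (3) as
$$z^{b_1}v_1(y)\cdots z^{b_r}v_r(y)=1,$$
where $b_1,\dots,b_r$ are the exponents not divisible by $d$. Each $v_i$ is a reduced word with coefficients in $S$ whose first and last coefficients are nontrivial; it may consist of a single coefficient. All the elements $v_i(y)$ fix $o$. By $(*)$ and (2), at least two of them fix $\alpha$.

Let $v$ be the shorter of these two words, and let $m$ be its length. We have $m\ge1$, since a single nontrivial coefficient cannot fix $\alpha$. Counting the letters $z^{\pm1}$ gives $2dm+2\le k$. The elements $v(y)$ and $y$ fix a common nondegenerate arc, so they commute. Thus $u(y)=1$ for
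$$u(x)=v(x)\,x\,v(x)^{-1}x^{-1}.$$
This word is reduced, its coefficients lie in $S$, and its length is $2m+2<2dm+2\le k$. ∎

The usual rescaling argument of Bestvina and Paulin transfers Lemma 2 to hyperbolic spaces.

**Lemma 3.** *For any $\ell,\delta,K$, there is $D>0$ with the following property. Let a group $P$ act isometrically on a $\delta$-hyperbolic length space with a base point $o$ so that all pairs of non-commuting elements are $K$-thin. Let (1) be a cyclically reduced word over $P$ with $2\le k\le\ell$. Suppose that each nonidentity element of $S(w)$ is $K$-thin and moves $o$ by at most $\delta$. Then every solution that moves $o$ by at least $D$ is reducible.*

**Proof.** Otherwise there is a sequence of such groups $P_i$, pointed spaces $(Y_i,o_i)$, words $w_i$, and non-reducible solutions $g_i$, where the distance $r_i$ from $o_i$ to $g_io_i$ tends to infinity. We may assume that $k$ and the signs in $w_i$ do not depend on $i$.

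Fix a non-principal ultrafilter. The ultralimit of the pointed spaces $(Y_i,o_i)$, with metrics divided by $r_i$, is a pointed $\mathbb R$-tree $(T,o)$. The words $w_i$ define a cyclically reduced word $w$ over the ultraproduct of the $P_i$, and $g=(g_i)$ is a solution. The subgroup $L$ generated by $g$ and the coefficients of $w$ acts on $T$. The coefficients fix $o$, and $go\ne o$.

Suppose that a finite set $U\subset L$ fixes two distinct points of $T$. Along the ultrafilter, the corresponding set $U_i\subset P_i$ moves by $o(r_i)$ two points whose distance is comparable to $r_i$. Hence $U_i$ is not $K$-thin for almost all $i$. It follows that arc stabilizers in $L$ are abelian and that nonidentity elements of $S(w)$ fix only $o$.

By Lemma 2, $g$ is reducible. This is witnessed by one equality and finitely many inequalities between words in $g$ and the coefficients. So $g_i$ is reducible for almost all $i$, a contradiction. ∎

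## 4. Proof of the main theorem

Take $\delta$ and $K$ from Lemma 1 and $D$ from Lemma 3. Put $R=\ell(D+\delta)$, and choose $n_0$ so that Lemma 1 applies with this $R$ to all odd $n\ge n_0$. Fix such an $n$ and put $B=\Gamma/\Gamma^n$.

**Lemma 4.** *If (1) is a cyclically reduced word over $B$ with $2\le k\le\ell$, then all but finitely many solutions of $w(x)=1$ are reducible.*

**Proof.** Fix preimages of $c_1,\dots,c_k$ in $\Gamma$. This turns $w$ into a cyclically reduced word over each $\Gamma_j$. There is $j_0$ such that, for all $j\ge j_0$ and each product $s$ of at most three elements $c_i^{\pm1}$,

- $s=1$ in $\Gamma_j$ if and only if $s=1$ in $B$;
- $s^n=1$ in $\Gamma_j$;
- $|s^t|_j\le\delta$ for all $t$.

The first two conditions eventually hold because $B$ is the direct limit of the $\Gamma_j$. The third then concerns finitely many elements, and displacements are at least halved at each step by property 4 of Lemma 1. By properties 2 and 3, Lemma 3 applies to $w$ over $\Gamma_j$ for each $j\ge j_0$.

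Let $g\in B$ be a solution. For all large $j$, it has a preimage $g_j\in\Gamma_j$ such that
$$w(g_j)=1\quad\text{and}\quad|g_j|_j<D.$$
Take the least $j\ge j_0$ for which such a preimage exists. By property 1, the case $j=j_0$ occurs for only finitely many $g$.

Suppose that $j>j_0$. By property 4, the element $g_j$ has a preimage $h\in\Gamma_{j-1}$ with $\|h\|_{j-1}<D$. Then $w(h)$ lies in the kernel of $\Gamma_{j-1}\to\Gamma_j$, and
$$\|w(h)\|_{j-1}\le k(D+\delta)\le R.$$
Hence $w(h)=1$. The minimality of $j$ gives $|h|_{j-1}\ge D$, so $h$ is reducible by Lemma 3. The word $u$ witnessing this remains reduced over $B$, by the first condition on $j_0$. Therefore $g$ is reducible. ∎

Now suppose that $n$ has no prime divisors $\le\ell$. We argue by induction on the length $k\le\ell$ of a nontrivial equation. After conjugation, $w$ is either a nonidentity element of $B$, in which case there are no solutions, or a cyclically reduced word (1). If $k=1$, there is exactly one solution.

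For $k\ge2$, Lemma 4 leaves only the reducible solutions to be counted. There are finitely many triples $(c,d,u)$ in the definition of reducibility. Each equation $u(x)=1$ is nontrivial and shorter than $w(x)=1$, so it has finitely many solutions. The map $g\mapsto(gc)^d$ is a bijection of $B$, because $d\le\ell$ is coprime to $n$. Thus there are finitely many reducible solutions, and the main theorem is proved.

The first assertion of the corollary follows at once. For the second, take Ol'shanskii's non-topologizable group $G$ [O80]. For a large prime $p$, it has a central subgroup $Z$ of order $p$ with $G/Z\cong B(2,p)$. Let $w$ be a word of length at most $\ell$ over $G$.

If the image of $w$ in $B(2,p)*\langle x\rangle$ is nontrivial, then $w(x)=1$ has finitely many solutions in $G$. Otherwise, all letters $x^{\pm1}$ can be removed from $w$ by successively replacing subwords $x^{\pm1}zx^{\mp1}$, where $z\in Z$, with $z$. These replacements do not change the values of $w$ on $G$, so the solution set is empty or equal to $G$. Hence $\mathfrak Z_\ell$ is cofinite on $G$.

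## 5. Proof of Theorem 1

We use two theorems of Erdős and Rado [ER56], [ER60]. Let $\kappa$ be infinite and let $\lambda=(2^\kappa)^+$.

- *The $\Delta$-system theorem.* Any family of $\lambda$ sets of cardinality at most $\kappa$ has a subfamily of cardinality $\lambda$ in which any two distinct members have the same intersection.
- *The partition theorem.* For any colouring of the two-element subsets of a set of cardinality $\lambda$ in $\kappa$ colours, there is a monochromatic subset of cardinality $\kappa^+$.

Consider a nonempty proper subset of $G$ that is the solution set of an equation of length at most 2. The equation can be written as $x=a$, as $xax^{-1}=b$, or as $xax=b$. In the first two cases, the set is a left coset of a subgroup. Therefore $G\setminus\{1\}$ has a cover $\mathcal C$ by at most $\kappa$ sets, each of which is either a left coset $hM\ne M$ or a set
$$Q(a,b)=\{x\in G\mid xax=b\}\qquad\text{with } a\ne b.$$

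Let $\mathcal M$ consist of the trivial subgroup, the subgroups $M$ whose cosets occur in $\mathcal C$, and the centralizers $C_G(a'a^{-1})$ for all pairs of members $Q(a,b)$, $Q(a',b')$ of $\mathcal C$. Then $|\mathcal M|\le\kappa$.

Assume that $|G|>2^\kappa$. Apply the $\Delta$-system theorem to the distinct sets $\{(M,xM)\mid M\in\mathcal M\}$, where $x\in G$. We obtain a set $X\subseteq G$ of cardinality $\lambda$ such that, for each $M\in\mathcal M$, the cosets $xM$ with $x\in X$ are either all equal or pairwise distinct. Put $H=\langle x^{-1}y\mid x,y\in X\rangle$. Then:

$(**)$ *If $M\in\mathcal M$ contains $x^{-1}y$ for some distinct $x,y\in X$, then $H\subseteq M$.*

Well-order $X$, and colour each pair $x<y$ by a member of $\mathcal C$ containing $x^{-1}y$. The partition theorem gives distinct elements $y_i\in X$, for $i<\kappa^+$, such that all the elements
$$d_{ij}=y_i^{-1}y_j\qquad(i<j)$$
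lie in one member of $\mathcal C$. This member is not a coset $hM\neq M$, because $d_{12}=d_{01}^{-1}d_{02}$ would then lie in both $M$ and $hM$. So it is a set $Q(a,b)$.

**Lemma 5.** *The element $u=d_{01}$ commutes with $d_{jk}$ whenever $2\le j<k$.*

**Proof.** Each $t\in Q(a,b)$ satisfies $t^{-1}=atb^{-1}$. If $x$, $y$ and $xy$ all lie in $Q(a,b)$, then the equality $(xy)^{-1}=y^{-1}x^{-1}$ becomes $xy=yex$, where $e=b^{-1}a$. Thus
$$d_{jk}^{-1}\,d_{ij}\,d_{jk}=e\,d_{ij}\qquad(i<j<k).$$
Since $u=d_{0j}d_{1j}^{-1}$, it follows that
$$d_{jk}^{-1}\,u\,d_{jk}=eue^{-1}\qquad(2\le j<k).$$
Applying this to $d_{23}$ and $d_{24}=d_{23}d_{34}$, we see that $d_{34}$ commutes with $eue^{-1}$. But $d_{34}$ also conjugates $u$ to $eue^{-1}$. Hence $eue^{-1}=u$, and the lemma follows. ∎

For $2<j<\kappa^+$, put
$$u_j=d_{2j},\qquad g_j=u^{-1}u_j=u_ju^{-1}\in H.$$
These $\kappa^+$ elements $g_j$ are distinct, so two of them, say $g_j$ and $g_k$, lie in the same member of $\mathcal C$. Note that
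$$g_j^{-1}g_k=u_j^{-1}u_k=y_j^{-1}y_k.$$

If that member is a coset $hM\ne M$, then $y_j^{-1}y_k\in M$. By $(**)$, we get $g_j\in H\subseteq M$, which is impossible.

So the member is a set $Q(a',b')$. For $i\in\{j,k\}$, we have
$$u_ia'u_i=ub'u\qquad\text{and}\qquad u_iau_i=b=uau.$$
Multiplying the first equality on the right by the inverse of the second gives
$$u_i\,(a'a^{-1})\,u_i^{-1}=u\,(b'a^{-1})\,u^{-1}.\tag{4}$$
The right-hand side does not depend on $i$, so $u_j^{-1}u_k\in C_G(a'a^{-1})$. By $(**)$, the whole subgroup $H$ centralizes $a'a^{-1}$. Since $u,u_i\in H$, equality (4) now gives $a'=b'$, a contradiction. Hence $|G|\le2^\kappa$.

Finally, let $G$ be infinite and let $\kappa=\psi(G,\mathfrak Z_2)$. This cardinal is infinite by [BP10, Theorem 1]. Each $\mathfrak Z_2$-neighbourhood of $1$ contains a neighbourhood of $1$ whose complement is a finite union of solution sets of equations of length at most 2. So $G\setminus\{1\}$ is a union of at most $\kappa$ such sets, and $|G|\le2^\kappa$. This proves Theorem 1.

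## References

[BDT21] M. Bonatto, D. Dikranjan and D. Toller, *Groups with cofinite Zariski topology and potential density*, arXiv:2110.13084.

[BP10] T. Banakh and I. Protasov, *Zariski topologies on groups*, arXiv:1001.0601.

[C14] R. Coulon, *On the geometry of Burnside quotients of torsion free hyperbolic groups*, Internat. J. Algebra Comput. **24** (2014), 251–345; arXiv:1302.6933.

[CR00] I. M. Chiswell and V. N. Remeslennikov, *Equations in free groups with one variable. I*, J. Group Theory **3** (2000), 445–466.

[CS21] R. Coulon and Z. Sela, *Equations in Burnside groups*, arXiv:2112.07409.

[DG08] T. Delzant and M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. **1** (2008), 804–836.

[ER56] P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. **62** (1956), 427–489.

[ER60] P. Erdős and R. Rado, *Intersection theorems for systems of sets*, J. London Math. Soc. **35** (1960), 85–90.

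[O80] A. Yu. Ol'shanskii, *A remark on a countable nontopologized group*, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1980), no. 3, 103.

[O91] A. Yu. Ol'shanskii, *Periodic quotient groups of hyperbolic groups*, Mat. Sb. **182** (1991), 543–567.
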